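# Deadlines for Error Credits: Exact Bounds on the Infinite Behavior of Higher-Order Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adequacy theorems of the separation logic Eris turn a proof that uses $\varepsilon$ error credits into a bound on the probability of crashing, returning a wrong result, or diverging. We extend them to every measurable property of infinite executions, and more generally to the expectation of any measurable *loss* with values in $[0,1]$. Our logic, Eris$_\omega$, covers higher-order stateful programs with concurrency, continuous sampling and adversarial input. Its main new principle is a *deadline rule*: at no cost, a proof may assume a bound on the time at which a bad event happens.

We also prove the converse. For every Borel, or even upper semianalytic, loss that counts crashes as errors, the least number of credits admitting a proof is exactly the worst-case expected loss. This remains true for fair scheduling. Completeness fails for general measurable losses, and for coanalytic error sets it cannot be proved in ZFC.

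## 1 Introduction

A randomized program can misbehave in ways that no return value reveals. A service may starve a request, fail infinitely often, or produce collisions at a higher long-run rate than promised. Such errors are properties of a whole execution, and their probability depends on the scheduler and the environment.

Aguirre et al. [1] introduced the *error credit* $↯(\varepsilon)$, a separation logic resource that permits failure with probability $\varepsilon$. Their main results are adequacy theorems for partial correctness (Eris), for total correctness (Eris$_t$), and for almost-sure termination. Later work added concurrency for partial correctness [2], continuous distributions [3, 4], and completeness [5]. The errors in these results concern safety, return values and termination. For richer properties there are complete supermartingale certificates, each for a particular class such as $\omega$-regular properties [6] or long-run averages [7]. They apply to a global transition system and do not provide a higher-order program logic.

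We present Eris$_\omega$, which treats all these objectives with one set of rules. An objective is a loss $L$ that assigns a number in $[0,1]$ to each infinite execution. For every Borel loss that is $1$ on crashes, we prove

$$\text{the program has a proof from }↯(\varepsilon)\text{ for }L\quad\iff\quad \mathbb E^\sigma[L]\le\varepsilon\ \text{ for every scheduler }\sigma .$$

**Deadlines.** One would like to prophesy the bad execution and then refute it. This is unsound with error credits: a proof that knows the next coin flip can exclude it for $↯(1/2)$ and reach a contradiction. It is sound, however, to prophesy an *upper bound* on a future natural number, because a large fixed bound is violated with arbitrarily small probability. Applied to the time of an event, this principle turns "eventually" into "within $n$ steps". It can be used repeatedly and by any thread.

**Settling.** In Eris, one full credit ends a proof, since no probability exceeds $1$. In Eris$_\omega$, $\varepsilon$ credits end a proof as soon as the observed history limits the loss to $\varepsilon$. Deadlines make this happen after finitely many steps, even in programs that never stop.

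**Contributions.**

- An adequacy theorem for all universally measurable losses (Theorem 3.1), from which we recover the three theorems of [1].
- An exact converse for upper semianalytic losses (Theorem 3.2), including under fairness (Proposition 4.1).
- A characterization of the prophecies that are compatible with error credits (Proposition 4.2).
- Counterexamples that delimit the range of completeness (Proposition 6.3).

The proofs are on paper and have not been mechanized. As in [5], completeness is relative to the ambient mathematics in which assertions are written.

**Outline.** §2 fixes the language, §3 presents the logic, and §4 applies it. We prove completeness in §5 and adequacy in §6. §7 compares with earlier work.

## 2 Preliminaries and the Language

### 2.1 Probabilities and Measurability

All spaces are standard Borel. A set is *analytic* if it is a projection of a Borel set. A function $f$ into $[0,1]$ is *upper semianalytic* (u.s.a.) if each set $\{f>c\}$ is analytic. We use three standard facts.

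- **(F1)** Borel functions are u.s.a., and u.s.a. functions are universally measurable. Being u.s.a. is preserved by countable suprema and infima, Borel precomposition, integration against a Borel kernel, and suprema over the sections of a Borel set. Fubini's theorem holds for bounded universally measurable functions [8, §7.7].
- **(F2)** Let $D\subseteq X\times Y$ be Borel with nonempty sections $D_x$, let $f$ be u.s.a. on $D$, and let $\delta>0$. There is a universally measurable $s$ with $s(x)\in D_x$ and $f(x,s(x))\ge\sup_{y\in D_x}f(x,y)-\delta$ [8, Prop. 7.50].
- **(F3)** An analytic well-founded relation has countable rank [9, Thm. 31.1].

### 2.2 Language Definition and Operational Semantics

The language of [1] has recursive functions, higher-order store, and uniform sampling $\mathsf{rand}\,N$ from $\{0,\dots,N\}$, optionally with a tape label $\iota$. We add real constants with Borel primitive operations, and

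$$e::=\dots\mid\mathsf{unif}\mid\mathsf{input}\mid\mathsf{cas}\ e\ e\ e\mid\mathsf{fork}\ e\mid\mathsf{halt}\ e .$$

An expression is a finite skeleton with a vector of reals, so expressions form a Polish space. Every non-value is uniquely $K[r]$, for an evaluation context $K$ and a redex $r$. In a given heap, $r$ is of one of four kinds.

- *Deterministic:* pure reductions, loads, stores and compare-and-swap. The pure redex $\mathsf{halt}\ v$ reduces to itself.
- *Random:* $\mathsf{rand}\,N$ and $\mathsf{rand}\,N\,\iota$ sample uniformly from $\{0,\dots,N\}$, and $\mathsf{unif}$ from $[0,1]$. The heap records the bound of each label. Tape contents exist only in the logic.
- *Chosen:* $\mathsf{input}$ returns any real, and an allocation returns any fresh block or label. The redex $\mathsf{fork}\ e$ allocates any fresh cell $\ell$ holding $()$, starts a thread named $\ell$ running $e$, and returns $\ell$.
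- *Stuck:* the result is $\bot$ and the configuration is unchanged. Such a step is a *crash*.

An *event* $o=(i,r,r')$ records that thread $i$ reduced $r$ with result $r'$. Let $\mathit{Ev}$ be the space of events and $\mathit{Tr}=\mathit{Ev}^\omega$ the space of *traces*. We write $\pi|k$ for the prefix of length $k$.

Fix a program $e$ and a heap $h_0$. Execution starts with one thread, $\mathsf{main}$, running $\mathsf{halt}\ e$. This thread never becomes a value, so every execution is infinite. A *history* $w$ is a possible finite sequence of events. It determines a heap $\mathit{heap}(w)$ and a thread pool $\mathit{pool}(w)$.

An *action* enabled at $w$ selects a non-value thread and, for a chosen redex, a legal result. It determines the distribution $\kappa(w,a)$ of the next event. Conversely, an event $o$ determines its action $\mathit{act}(o)$. All these sets and maps are Borel.

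A *scheduler* $\sigma$ is a Borel kernel from histories to enabled actions. It induces a distribution on traces, with expectation $\mathbb E^\sigma$. A *loss* is a universally measurable function $L:\mathit{Tr}\to[0,1]$, and

$$\mathrm{val}(L)=\sup_\sigma\mathbb E^\sigma[L].$$

A loss is *strict* if it is $1$ on every trace containing a crash. We identify a set of traces with its indicator.

### 2.3 Approximating a Loss

The following construction comes from the proof of Choquet's capacitability theorem. It depends on the loss alone, not on the program.

**Lemma 2.1.** *For every u.s.a. loss $L$ there are u.s.a. losses $L_b$ and Borel functions $U_b:\mathit{Ev}^{|b|}\to[0,1]$, indexed by $b\in\mathbb N^*$, such that:*

1. *$L_{[]}=L$, and $L_{b\cdot n}$ increases to $L_b$ as $n\to\infty$.*
2. *$L_b(\pi)\le U_b(\pi|k)$, where $k=|b|$.*
3. *For all $\beta\in\mathbb N^\omega$ and all $\pi$, the sequence $U_{\beta|k}(\pi|k)$ decreases to a limit that is at most $L(\pi)$.*

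*Proof.* Enumerate the rationals of $[0,1]$ as $q_j$. The set $\{L>q_j\}$ is the projection of a closed set $F_j\subseteq\mathit{Tr}\times\mathbb N^\omega$. Put $F=\{(\pi,j\cdot z):(\pi,z)\in F_j\}$.

For $y\in\mathbb N^k$ with $k\ge1$, let $C_y$ be the closure of $\{\pi|k:(\pi,z)\in F,\ z|k=y\}$, and let $R_y=q_{y_0}\mathbf 1_{C_y}$. As $F$ is closed, $(\pi,z)\in F$ exactly when $\pi|k\in C_{z|k}$ for all $k\geq 1$. Hence

$$L(\pi)=\sup_{z\in\mathbb N^\omega}\ \inf_{k\ge1}R_{z|k}(\pi|k).$$

Define $L_b$ by restricting this supremum to those $z$ with $z_j\le b_j$ for $j<|b|$. It is u.s.a. by (F1). Put $U_{[]}=1$ and

$$U_b(w)=\max_{y\le b}\ \min_{1\le k\le|b|}R_{y|k}(w|k),$$

where $y$ ranges over sequences of length $|b|$ that are pointwise at most $b$. Claims 1 and 2 are immediate.

The sequence in claim 3 is nonincreasing. Let $c$ be its limit. The finite sequences $y$ that are pointwise below $\beta$ and satisfy $R_{y|k}(\pi|k)\ge c$ for $1\le k\le|y|$ form an infinite, finitely branching tree. König's lemma gives a branch, which witnesses $L(\pi)\ge c$. ∎

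## 3 The Eris$_\omega$ Logic

We work in Iris [10], with its ordinary step indices, ghost state and invariants. From Eris we keep points-to assertions, tapes $\iota\hookrightarrow(N,s)$, and error credits. Credits split and join additively, can be discarded, and satisfy $↯(1)\vdash\mathsf{False}$.

The logic is parameterized by a set $\mathit{Vis}$ of *tracked* events, which contains all crashes. There are four further assertions, all timeless.

- $\mathsf{log}(u)$ is exclusive. It says that the tracked events so far form the sequence $u$.
- $\mathsf{time}(t)$ is persistent. It says that at least $t$ steps have occurred, and $\mathsf{time}(0)$ always holds.
- $\mathsf{later}(m)$ splits additively. It allows $m$ later modalities to be removed.
- $\mathsf{loss}(L)$ is persistent. It says that the loss still to be accounted for is at most $L$. It can be weakened to a larger loss, and $\mathsf{loss}(1)$ always holds.

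For a set $A$, one can read $\mathsf{loss}(A)$ as "only traces in $A$ still matter".

Triples for thread $i$ are $\langle P\rangle\,e\,\langle\Phi\rangle_i=\Box(P\mathrel{-\!\!*}\mathsf{wp}_i\,e\,\{\Phi\})$. Let $\mathsf{Heap}(h)$ own all cells of $h$ and an empty tape for each of its labels. The top-level judgment is

$$\vdash\big\langle ↯(\varepsilon)*\mathsf{loss}(L)*\mathsf{log}([])*\mathsf{later}(m)*\mathsf{Heap}(h_0)\big\rangle\ \mathsf{halt}\ e\ \big\langle\mathsf{True}\big\rangle_{\mathsf{main}}.\tag{J}$$

Triples are total and $\mathsf{halt}\ e$ never returns. A proof of (J) therefore ends each branch of the main thread by contradiction.

**Theorem 3.1 (Adequacy).** *For any loss $L$, any $\mathit{Vis}$ and any $m$, judgment (J) implies $\mathrm{val}(L)\le\varepsilon$.*

**Theorem 3.2 (Completeness).** *Let $L$ be a strict u.s.a. loss with $\mathrm{val}(L)\le\varepsilon$. Then (J), with $\mathit{Vis}=\mathit{Ev}$ and $m=0$, is derivable from the rules of Iris and of this section.*

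**Ghost rules.** Following [2], logical steps take place under a modality $\mathsf{upd}_{M,M'}$ indexed by invariant masks. It is monotone, admits framing, and composes. It is also implied by the fancy update $\Rrightarrow_{M,M'}$. In the rules below, both masks are the same arbitrary mask.

- **(air)** $\ \vdash\mathsf{upd}\ \exists\delta>0.\ ↯(\delta)$.
- **(deadline)** If $L_0\le L_1\le\cdots$ are losses and $L\le\sup_nL_n$, then
$$\mathsf{loss}(L)\vdash\mathsf{upd}\ \exists n.\ \mathsf{loss}(L_n).$$
- **(settle)** Suppose $L(\pi)\le\varepsilon$ whenever $\pi$ has a prefix of length at least $t$ whose tracked events are $u$. Then
$$↯(\varepsilon)*\mathsf{loss}(L)*\mathsf{log}(u)*\mathsf{time}(t)\vdash\mathsf{upd}\ \mathsf{False}.$$
- **(presample)** $\ \iota\hookrightarrow(N,s)*↯(\mathbb E[\mathcal E])\vdash\mathsf{upd}\ \exists n\le N.\ \iota\hookrightarrow(N,s\cdot n)*↯(\mathcal E(n))$.
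- **(later)** $\ \mathsf{later}(1)*\triangleright P\vdash\mathsf{upd}\ P$.

Here and below, $\mathcal E$ is a universally measurable function from sample outcomes to $[0,1]$, and $\mathbb E[\mathcal E]$ is its mean.

**Program rules.** We have the usual value, frame, consequence and bind rules, together with $\mathsf{upd}_{\top,\top}\,\mathsf{wp}_i\,e\,\{\Phi\}\vdash\mathsf{wp}_i\,e\,\{\Phi\}$. The primitives share one rule. Their local preconditions $\mathsf{Prim}(r,Q)$ are as follows.

| Redex $r$ | $\mathsf{Prim}(r,Q)$ |
|---|---|
| pure, reducing to $r'$ | $Q(r')$ |
| load, store or cas at $\ell$ | $\ell\mapsto v*(\ell\mapsto v'\mathrel{-\!\!*}Q(r'))$, for some $v$ on which $r$ returns $r'$ and leaves $v'$ |
| allocation or fork | $\forall\ell.\ \mathsf{New}(r,\ell)\mathrel{-\!\!*}Q(\ell)$ |
| $\mathsf{input}$ | $\forall x\in\mathbb R.\ Q(x)$ |
| $\mathsf{rand}\,N$ or $\mathsf{unif}$ | $\exists\mathcal E.\ ↯(\mathbb E[\mathcal E])*\forall x.\ (↯(\mathcal E(x))\mathrel{-\!\!*}Q(x))$, with $x$ in the sample space |

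$\mathsf{New}(r,\ell)$ owns the new cells or the new empty tape. The redex $\mathsf{rand}\,N\,\iota$ requires $\iota\hookrightarrow(N',s)$. If $N'=N$ and $s=n\cdot s'$, it continues with $Q(n)$ and the tape $s'$. Otherwise it returns the tape unchanged and is treated as $\mathsf{rand}\,N$. For all remaining redexes, $\mathsf{Prim}$ is $\mathsf{False}$.

Let $\mathsf{log}_o(u)$ be $\mathsf{log}(u)$ if $o$ is tracked, and $\mathsf{True}$ otherwise. Define

$$\mathsf{next}(o,P)=\exists t,u.\ \mathsf{time}(t)*\mathsf{log}_o(u)*\big(\mathsf{time}(t+1)*\mathsf{log}_o(u\cdot o)\mathrel{-\!\!*}P\big).$$

Let $\mathsf{child}(o)$ be $\mathsf{wp}_\ell\,e'\,\{\mathsf{True}\}$ if $o=(i,\mathsf{fork}\ e',\ell)$, and $\mathsf{True}$ otherwise. Writing $o$ for $(i,r,r')$, the rule is

$$\mathsf{upd}_{\top,\emptyset}\,\mathsf{Prim}\Big(r,\ \lambda r'.\,\mathsf{next}\big(o,\ \mathsf{upd}_{\emptyset,\top}(\mathsf{wp}_i\,K[r']\,\{\Phi\}*\mathsf{child}(o))\big)\Big)\ \vdash\ \mathsf{wp}_i\,K[r]\,\{\Phi\}.\tag{step}$$

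**Recovering Eris.** The earlier adequacy theorems correspond to particular losses.

**Corollary 3.3.** *For triples derived by the proof rules of [1], Theorem 3.1 implies the partial adequacy, total adequacy and almost-sure termination theorems of [1].*

*Proof.* Track only crashes and $\mathsf{halt}$ events. For any other event, $P\vdash\mathsf{next}(o,P)$, so (step) yields the primitive rules of Eris$_t$. Its structural and tape rules are instances of ours, and error induction follows from the credit laws.

For total adequacy, let $A$ be the complement of "there is a first tracked event, and it is $\mathsf{halt}\ v$ with $\phi(v)$". Given $\langle ↯(\varepsilon)\rangle\,e\,\langle\phi\rangle$, apply bind, take one $\mathsf{halt}$ step, and settle with zero credits. This proves (J) for $A$. If the triple is only known for every $\varepsilon'>\varepsilon$, apply (air) first. This gives the almost-sure termination theorem.

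For partial adequacy, fix $T$. Let $A_T$ say that the first $T$ events include a crash or a $\mathsf{halt}\ v$ with $\neg\phi(v)$. Interpret $\{P\}\,e\,\{Q\}$ as $\langle P*F\rangle\,e\,\langle Q*F\rangle$, where

$$F=\mathsf{loss}(A_T)*\mathsf{log}([])*\exists t\le T.\ \mathsf{time}(t)*\mathsf{later}(T-t).$$

Before a step, either $t=T$ and (settle) closes the goal, or we can spend $\mathsf{later}(1)$ and restore $F$ at $t+1$. Thus each step removes one $\triangleright$, and Löb induction gives the recursion rule of Eris. Once $e$ returns a value satisfying $\phi$, take $T$ $\mathsf{halt}$ steps and settle. So $\mathrm{val}(A_T)\le\varepsilon$ for every $T$, and we let $T\to\infty$. ∎

## 4 Case Studies

### 4.1 Amortized Error as a Long-Run Frequency

Consider a server that keeps spawning clients, each of which keeps drawing hash values:

$$\mathit{client}=\mathsf{rec}\ c\ \_=\mathsf{rand}(N-1);\ c\,()\qquad\mathit{server}=\mathsf{rec}\ s\ \_=\mathsf{fork}\,(\mathit{client}\,());\ s\,().$$

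As a simple model of a table that is cleared after every $B\le N$ insertions, number the draws globally from $0$. Call draw $n$ a *collision* if its result is below $n\bmod B$. The amortized cost per insertion from [1, §4.2] is $\bar\varepsilon=(B-1)/(2N)$. Summing this cost gives a vacuous bound on an infinite run. We show that, almost surely and under every scheduler, the upper limiting frequency of collisions is at most $\bar\varepsilon$.

Track draws and crashes. Let $A$ contain the traces that crash or exceed this frequency. For a sequence $u$ of draws, put

$$D(u)=\#\text{collisions}(u)-\sum_{n<|u|}\frac{n\bmod B}{N}.$$

For $j\ge1$, let $A_j$ contain the traces that crash or have $D(u)\ge2|u|/j$ for infinitely many prefixes $u$ of their draws. The subtracted sum is at most $\bar\varepsilon|u|$, so the increasing sets $A_j$ cover $A$.

Start with no credits. Obtain $j$ from (deadline) and $\delta$ from (air), and set

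$$Y(u)=\delta\exp\big(D(u)/j-|u|/j^2\big).$$

Since $\exp(x)\le1+x+x^2$ for $|x|\le1$, the mean of $Y$ after one more draw is at most $Y(u)$. On crash-free traces in $A_j$, the function $Y$ is unbounded. A second deadline therefore gives some $T$ and $\mathsf{loss}(C_T)$, where $C_T$ says that within $T$ steps there is a crash or $Y$ reaches $1$.

Now allocate the invariant

$$\exists u.\ \mathsf{log}(u)*↯(Y(u))*\ulcorner u\text{ is crash-free and }Y<1\text{ on all its prefixes}\urcorner .$$

Each draw preserves it, by (step) with $\mathcal E=\min(1,Y)$ and by $↯(1)\vdash\mathsf{False}$. A thread holding $\mathsf{time}(T)$ can open the invariant and settle with zero credits. Hence the client, and then the server, are verified from $\mathsf{time}(t)$ by induction on $T-t$. Adequacy gives $\mathrm{val}(A)=0$.

### 4.2 Fair Schedulers

An execution is *fair* if, whenever a thread is not a value, that thread later takes a step. Fair executions form a Borel set $\mathit{Fair}$ of traces. For a strict u.s.a. loss $L$, put

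$$L^{\mathrm f}=\max(L\cdot\mathbf 1_{\mathit{Fair}},\ \mathbf 1_{\mathit{Crash}}).$$

This is again strict and u.s.a. By the next proposition, Theorems 3.1 and 3.2 applied to $L^{\mathrm f}$ give exact bounds under fair scheduling.

**Proposition 4.1.** *$\mathrm{val}(L^{\mathrm f})$ is the supremum of $\mathbb E^\sigma[L]$ over almost surely fair schedulers.*

*Proof.* The two losses agree on fair traces, which gives $\ge$.

Conversely, fix any $\sigma$ and $\delta>0$, and apply Lemma 2.1 to $L^{\mathrm f}$. By monotone convergence, we can choose $\beta$ entry by entry so that $\mathbb E^\sigma[L^{\mathrm f}_{\beta|k}]>\mathbb E^\sigma[L^{\mathrm f}]-\delta$ for all $k$. Then $U_\infty(\pi)=\lim_kU_{\beta|k}(\pi|k)$ satisfies

$$U_\infty\le L^{\mathrm f}\le L,\qquad\mathbb E^\sigma[U_\infty]\ge\mathbb E^\sigma[L^{\mathrm f}]-\delta .$$

Let $\sigma'$ follow $\sigma$ until a crash occurs or $U_{\beta|k}$ drops below $\delta$. From then on, it always runs the non-value thread that has waited longest. A run that switches is fair. A run that never switches is crash-free with $L^{\mathrm f}\ge\delta$, so it is fair too.

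Couple the two runs until the switch. If the $\sigma$-run has $U_\infty\ge\delta$, then the $\sigma'$-run either equals it or crashes. Thus $\mathbb E^{\sigma'}[L]\ge\mathbb E^\sigma[U_\infty]-\delta\ge\mathbb E^\sigma[L^{\mathrm f}]-2\delta$. ∎

### 4.3 Which Prophecies Are Sound?

A family $\mathcal S$ of subsets of $\mathbb N$ describes a kind of prediction. Its *prophecy rule* states that, for every Borel $X:\mathit{Tr}\to\mathbb N$,

$$\vdash\mathsf{upd}\ \exists S\in\mathcal S.\ \mathsf{loss}(\{X\in S\}).$$

Singletons give ordinary prophecies, and initial segments give deadlines.

**Proposition 4.2.** *If every finite subset of $\mathbb N$ lies in a member of $\mathcal S$, the prophecy rule is derivable. Otherwise, adding it makes Theorem 3.1 false.*

*Proof.* In the first case, apply (deadline) to $\mathsf{loss}(1)$ and the sets $\{X\le n\}$, then weaken.

Otherwise, some $\{0,\dots,N\}$ lies in no member of $\mathcal S$. Take $e=\mathsf{rand}\,N$, track all events, and let $X$ be the first result. Given the prediction $S$, pick $k\le N$ outside $S$. Spend $↯(N/(N+1))$ to exclude every outcome except $k$, then settle. This proves (J) for $L=1$ with $\varepsilon<1$. ∎

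## 5 Completeness via Error Credits

Fix a strict u.s.a. loss $L$ and the families of Lemma 2.1. We first determine how many credits a proof should hold after each history. We then share these credits among the threads.

### 5.1 Credits Indexed by Ordinals

A *node* is a pair $x=(w,b)$ of a history and a sequence $b\in\mathbb N^{|w|}$. The root is $x_0=([],[])$. Put $U(x)=1$ if $w$ contains a crash, and $U(x)=U_b(w)$ otherwise. For u.s.a. functions $f$ on nodes and countable ordinals $\alpha$, define

$$(\Gamma f)(w,b)=\sup_{n\in\mathbb N,\ a\text{ enabled at }w}\int f(w\cdot o,b\cdot n)\,\kappa(w,a)(do),\qquad V_\alpha=\min\Big(U,\ \inf_{\gamma<\alpha}\Gamma V_\gamma\Big),$$

with $\inf\emptyset=1$. Each $V_\alpha$ is u.s.a. by (F1), and $V_\alpha$ is nonincreasing in $\alpha$. By induction, $V_\alpha=1$ at every node containing a crash.

The next lemma is a variant of the capacitability and transfinite iteration theorems of gambling theory [11, 12]. We prove the form we need directly.

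**Lemma 5.1.** *$V_{\alpha_0}(x_0)\le\mathrm{val}(L)$ for some countable ordinal $\alpha_0$.*

*Proof.* Fix $c>\mathrm{val}(L)$. Let $\mu$ be the law of a random node $(o_1\cdots o_k,\ n_1\cdots n_k)$ of fixed length $k$, with prefixes $x_j$. Call $\mu$ *admissible* if, for $1\le j\le k$:

1. given $x_{j-1}$, $n_j$ and $\mathit{act}(o_j)$, the law of $o_j$ is $\kappa(o_1\cdots o_{j-1},\mathit{act}(o_j))$;
2. $\mathbb E[U(x_j)]>c$.

Condition 1 says that one image measure of $\mu$ equals another composed with a Borel kernel. Both conditions are therefore Borel in $\mu$. For admissible measures, write $\mu'\prec\mu$ if deleting the last round of $\mu'$ gives $\mu$. This is a Borel relation.

*The relation is well-founded.* By Kolmogorov's extension theorem, an infinite descending chain would yield a random pair $(\pi,\beta)$ satisfying conditions 1 and 2 for all $j$. Let $\sigma$ be a regular conditional distribution of $\mathit{act}(o_j)$ given $o_1\cdots o_{j-1}$. After a change on a Borel null set, it is a scheduler. By condition 1 and the tower property, $\pi$ has the law induced by $\sigma$.

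We have $\lim_jU(x_j)\le L(\pi)$. If $\pi$ crashes, this follows from strictness, and otherwise from Lemma 2.1(3). Bounded convergence gives $\mathbb E^\sigma[L]\ge c$, a contradiction. So $\prec$ is well-founded, and its ranks are countable by (F3).

*Large values force large ranks.* We show by induction on $\alpha$ that every admissible $\mu$ satisfies

$$\int V_\alpha\,d\mu>c\ \implies\ \mathrm{rank}(\mu)\ge\alpha .$$

Assume the premise and let $\gamma<\alpha$. Then $\int\Gamma V_\gamma\,d\mu>c+\delta$ for some $\delta>0$. By (F2), choose a $\delta$-optimal pair $(n,a)$ at each node. This choice agrees $\mu$-almost everywhere with a Borel one. Playing it for one round extends $\mu$ to a measure $\mu'$ with

$$\int U\,d\mu'\ge\int V_\gamma\,d\mu'>c .$$

So $\mu'$ is admissible and $\mu'\prec\mu$. By induction, $\mathrm{rank}(\mu')\ge\gamma$. Hence $\mathrm{rank}(\mu)>\gamma$ for every $\gamma<\alpha$, as required.

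The Dirac measure at $x_0$ is admissible, so $V_\alpha(x_0)\le c$ once $\alpha$ exceeds its rank. Let $\alpha_0$ be the supremum of such countable ordinals along a sequence $c\downarrow\mathrm{val}(L)$. ∎

### 5.2 From Credits to a Derivation

*Proof of Theorem 3.2.* As in [5], one invariant mirrors the global configuration. We use two pieces of standard ghost state.

- A ghost map $\mathsf{pool}^\bullet$ has exclusive fragments $i\Mapsto e'$, one for each thread.
- An authoritative ordinal $\mathsf{rank}^\bullet(\alpha)$, with $\alpha\le\alpha_0$, can only decrease. Its persistent fragments $\mathsf{rank}^\circ(\rho)$ guarantee $\alpha\le\rho$.

The invariant is the timeless assertion

$$I=\exists(w,b),\alpha.\ \ \mathsf{log}(w)*\mathsf{loss}(L_b)*↯(V_\alpha(w,b))*\mathsf{Heap}(\mathit{heap}(w))*\mathsf{pool}^\bullet(\mathit{pool}(w))*\mathsf{rank}^\bullet(\alpha),$$

where $(w,b)$ ranges over nodes. By Lemma 5.1, the precondition of (J) establishes $I$ at $x_0$ and $\alpha_0$. It remains to prove, for all $i$ and $e'$,

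$$\boxed I*\mathsf{rank}^\circ(\rho)*(i\Mapsto e')\ \vdash\ \mathsf{wp}_i\,e'\,\{\mathsf{True}\}.$$

We use induction on $\rho$. Values are trivial, so let $e'=K[r]$. Apply (step) and open $I$. We obtain $x=(w,b)$ and $\alpha\le\rho$, and we learn that thread $i$ of $\mathit{pool}(w)$ is $e'$.

*Case $V_\alpha(x)=U(x)$.* If $w$ contains a crash, we own $↯(1)$. Otherwise Lemma 2.1(2) is the side condition of (settle), because every event is tracked. Either way the goal is closed.

*Case $V_\alpha(x)<U(x)$.* Obtain $↯(\delta)$ from (air), and choose $\gamma<\alpha$ with $\Gamma V_\gamma(x)\le V_\alpha(x)+\delta$. We now own $↯(\Gamma V_\gamma(x))$. By Lemma 2.1(1), the rule (deadline) gives some $n$ and $\mathsf{loss}(L_{b\cdot n})$. For each possible result $r'$, put

$$\mathcal E(r')=V_\gamma\big(w\cdot(i,r,r'),\ b\cdot n\big).$$

We distinguish the kinds of redex.

- If $r$ is stuck, scheduling $i$ leads to a crash. So $\Gamma V_\gamma(x)=1$, which closes the goal.
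- If $r$ is random, then $\mathbb E[\mathcal E]\le\Gamma V_\gamma(x)$. The function $\mathcal E$ is u.s.a. and all tapes are empty, so we can use $\mathcal E$ in $\mathsf{Prim}$.
- If $r$ is deterministic or chosen, $\mathsf{Heap}$ supplies the resources that $\mathsf{Prim}$ requires. Every result that $\mathsf{Prim}$ offers belongs to an enabled action. In particular, a new location or label is fresh, since we already own all the old ones. Hence $\mathcal E(r')\le\Gamma V_\gamma(x)$, and we discard the surplus.

In the last two cases, we give $\mathsf{log}(w)$ and $\mathsf{time}(0)$ to $\mathsf{next}$. We then own the log, heap, loss assertion and credits for the node $(w\cdot(i,r,r'),b\cdot n)$ at ordinal $\gamma$. Update the ghost pool, adding an entry if a thread was forked. Lower the rank to $\gamma$, keep $\mathsf{rank}^\circ(\gamma)$, and close $I$. Since $\gamma<\rho$, the induction hypothesis applies to $K[r']$ and to the forked thread. ∎

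The only facts about infinite traces that this derivation passes to (deadline) and (settle) are claims 1 and 2 of Lemma 2.1. Neither mentions the program.

## 6 Semantic Model and Soundness

### 6.1 The Model

A *ghost state* $g=(\varepsilon,L,\tau,m)$ consists of an error budget, a loss, tape contents and a later budget. The state interpretation $S(w,g)$ holds the authoritative resources for the components of $g$, for $\mathit{heap}(w)$, for the tracked events of $w$, and for $|w|$. It also asserts that $\tau$ uses only allocated labels and respects their bounds. Here $w$ may be any word of events, with $\mathit{heap}(w)$ computed by replaying their effects.

Credits use the resource algebra of [1], in which only budgets below $1$ are valid. Losses use the authoritative algebra over pointwise minimum. Thus $\mathsf{loss}(L')$ implies $L\le L'$, and the authoritative loss $L$ can always be lowered. Time uses maximum, and the later budget uses addition.

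A *move* $g\leadsto_wG$ replaces $g$ by a set of ghost states. There are four moves, in which unmentioned components stay fixed.

- *Air:* replace $\varepsilon$ by each $\varepsilon'$ with $\varepsilon<\varepsilon'<1$.
- *Deadline:* for increasing $L_n$ with $L\le\sup_nL_n$, replace $L$ by each $\min(L,L_n)$.
- *Settle:* take $G=\emptyset$, provided $L\le\varepsilon$ on all traces extending $w$.
- *Presample:* for a label $\iota$ with bound $N$ and a function $\mathcal E$ with $\mathbb E[\mathcal E]\le\varepsilon$, append $n$ to $\tau(\iota)$ and set the budget to $\mathcal E(n)$, for each $n\le N$ with $\mathcal E(n)<1$.

We define $\mathsf{lift}$ as a least fixed point, and $\mathsf{upd}$ in terms of it:

$$\mathsf{lift}(w,g,Z)=\ \Rrightarrow_{\emptyset,\emptyset}\Big(Z(g)\ \vee\ \big(\exists G.\ \ulcorner g\leadsto_wG\urcorner\wedge\forall g'\in G.\ \mathsf{lift}(w,g',Z)\big)\ \vee\ \big(\ulcorner m>0\urcorner\wedge\triangleright\mathsf{lift}(w,g[m:=m-1],Z)\big)\Big),$$

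$$\mathsf{upd}_{M,M'}P=\forall w,g.\ S(w,g)\mathrel{-\!\!*}\ \Rrightarrow_{M,\emptyset}\mathsf{lift}\big(w,g,\ \lambda g'.\Rrightarrow_{\emptyset,M'}(S(w,g')*P)\big).$$

Let $\kappa_\tau$ be $\kappa$, except that a labelled draw takes the head of its tape when the tape is nonempty and has the matching bound. Let $\tau_o$ denote the tapes left after event $o$. These data depend only on the action, its redex, the heap and $\tau$. Define

$$\begin{aligned}\mathsf{Step}(i,K[r],Z)={}&\forall w,g.\ S(w,g)\mathrel{-\!\!*}\ulcorner r\text{ is not stuck in }\mathit{heap}(w)\urcorner\wedge\forall a.\ \exists\mathcal E.\ \ulcorner{\textstyle\int}\mathcal E\,d\kappa_\tau(w,a)\le\varepsilon\urcorner\wedge{}\\&\forall o=(i,r,r')\text{ with }\mathcal E(o)<1.\ \Rrightarrow_{\emptyset,\emptyset}\big(S(w\cdot o,(\mathcal E(o),L,\tau_o,m))*Z(K[r'],o)\big).\end{aligned}$$

Here $a$ ranges over the actions of thread $i$ at $r$, and $o$ over their possible outcomes. Finally, $\mathsf{wp}$ is the least fixed point of

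$$\mathsf{wp}_i\,e\,\{\Phi\}=\begin{cases}\mathsf{upd}_{\top,\top}\,\Phi(e)&\text{if $e$ is a value},\\ \mathsf{upd}_{\top,\emptyset}\,\mathsf{Step}\big(i,e,\ \lambda e',o.\ \mathsf{upd}_{\emptyset,\top}(\mathsf{wp}_i\,e'\,\{\Phi\}*\mathsf{child}(o))\big)&\text{otherwise.}\end{cases}$$

**Lemma 6.1.** *The rules of §3 hold in this model.*

*Proof.* Induction on $\mathsf{lift}$ gives

$$\mathsf{lift}(w,g,Z)*\big(\forall g'.\ Z(g')\mathrel{-\!\!*}\mathsf{lift}(w,g',Z')\big)\vdash\mathsf{lift}(w,g,Z').$$

This yields the structural laws of $\mathsf{upd}$ and its absorption by $\mathsf{wp}$. The value rule is immediate. Frame, consequence and bind follow by induction on $\mathsf{wp}$. For bind, note that events do not mention the evaluation context.

Each of (air), (deadline), (settle) and (presample) makes the corresponding move and updates the authoritative resources. The side conditions transfer because the authoritative loss is at most the asserted loss, and the budget is at least the owned credit. The rule (later) uses the third disjunct of $\mathsf{lift}$.

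When a rule redistributes $\varepsilon_1=\mathbb E[\mathcal E]$ out of a budget $\varepsilon$, the model uses the function $\min(1,\varepsilon-\varepsilon_1+\mathcal E)$. Its mean is at most $\varepsilon$, and wherever it is below $1$ it preserves the frame.

For (step), agreement with $S$ shows that $r$ is not stuck and that $\mathsf{Prim}$ covers all its outcomes. Fresh random draws redistribute credits as above, and all other steps keep the budget constant. After updating the heap resources, we discharge $\mathsf{next}$ by extending the log and using $t\le|w|$. ∎

### 6.2 Soundness and Adequacy

We separate the Iris part of adequacy from the probabilistic part. Let $\mathit{Good}(w,a,g)$ be a meta-level predicate on histories, enabled actions and ghost states, independent of $m$. Call it *closed* if it satisfies two conditions.

- **(G1)** If $g\leadsto_wG$ and $\mathit{Good}(w,a,g')$ for all $g'\in G$, then $\mathit{Good}(w,a,g)$.
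- **(G2)** Suppose $\int\mathcal E\,d\kappa_\tau(w,a)\le\varepsilon$. Suppose also that $\mathit{Good}(w\cdot o,a',(\mathcal E(o),L,\tau_o,m))$ for every outcome $o$ with $\mathcal E(o)<1$ and every $a'$ enabled at $w\cdot o$. Then $\mathit{Good}(w,a,(\varepsilon,L,\tau,m))$.

**Lemma 6.2.** *If $\mathit{Good}$ is closed and (J) holds with $\varepsilon<1$, then $\mathit{Good}([],a,(\varepsilon,L,\emptyset,m))$ for every initially enabled action $a$.*

*Proof.* **Combining threads.** We adapt the total adequacy argument of Iris. For a finite multiset $\Theta$ of named threads, let

$$\mathcal F(\Psi)(\Theta)=\forall(i,e)\in\Theta\text{ with $e$ not a value}.\ \ \mathsf{upd}_{\top,\emptyset}\,\mathsf{Step}\big(i,e,\ \lambda e',o.\ \mathsf{upd}_{\emptyset,\top}\Psi(\Theta')\big).$$

Here $\Theta'$ replaces $(i,e)$ by $(i,e')$ and adds any thread forked by $o$. The functional $\mathcal F$ is monotone and admits framing. Let $\mathsf{Pool}$ be its least fixed point. We claim that

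$$\mathsf{Pool}(\Theta_1)*\mathsf{Pool}(\Theta_2)\vdash\mathsf{Pool}(\Theta_1+\Theta_2).\tag{1}$$

Use induction on the first conjunct and then on the second, with the respective predicates

$$\Psi_1(\Theta_1)=\forall\Theta_2.\ \mathsf{Pool}(\Theta_2)\mathrel{-\!\!*}\mathsf{Pool}(\Theta_1+\Theta_2),\qquad\Psi_2(\Theta_2)=\forall\Theta_1.\ \mathcal F(\Psi_1)(\Theta_1)\mathrel{-\!\!*}\mathsf{Pool}(\Theta_1+\Theta_2).$$

We then own $\mathcal F(\Psi_1)(\Theta_1)$ and $\mathcal F(\Psi_2\wedge\mathsf{Pool})(\Theta_2)$, and must show $\mathcal F(\mathsf{Pool})(\Theta_1+\Theta_2)$. For a thread of $\Theta_1$, fold the second assertion into $\mathsf{Pool}(\Theta_2)$ and frame it through the first. For a thread of $\Theta_2$, frame the first assertion through the second. This proves (1).

Induction on $\mathsf{wp}$, using (1) at forks, now gives $\mathsf{wp}_i\,e\,\{\Phi\}\vdash\mathsf{Pool}(\{(i,e)\})$.

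**Eliminating updates.** Recall from [10] that $\Rrightarrow_{M,M'}P$ consumes world satisfaction $W_M$ for the mask $M$. It returns $W_{M'}*P$ under a basic update and the except-zero modality. A goal of the form $\triangleright^{m+1}\ulcorner\chi\urcorner$ absorbs both modalities. Moreover, $\triangleright^{m+1}\ulcorner\cdot\urcorner$ commutes with universal quantification. For a set $X$ of pairs $(w,a)$, put

$$\mathsf{Ok}_M(X)=\forall(w,a)\in X,\ g.\ \ S(w,g)*W_M\mathrel{-\!\!*}\triangleright^{m+1}\ulcorner\mathit{Good}(w,a,g)\urcorner ,$$

where $m$ is the later budget of $g$. Then

$$\mathsf{upd}_{M,M'}\,\mathsf{Ok}_{M'}(X)\vdash\mathsf{Ok}_M(X).\tag{2}$$

To see this, fix $(w,a)$ and use induction on $\mathsf{lift}$ with the predicate $W_\emptyset\mathrel{-\!\!*}\triangleright^{m+1}\ulcorner\mathit{Good}(w,a,g)\urcorner$. The first disjunct uses $\mathsf{Ok}_{M'}(X)$. In the second, commute the quantifier over $G$ inward and apply (G1). In the third, the additional $\triangleright$ compensates for the decrease of $m$.

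**Taking steps.** Let $X_\Theta$ contain the pairs of a history with pool $\Theta$ and an action enabled there. We prove $\mathsf{Pool}(\Theta)\vdash\mathsf{Ok}_\top(X_\Theta)$ by induction on $\mathsf{Pool}$.

Fix $(w,a)\in X_\Theta$, and instantiate $\mathcal F$ at the thread $(i,e)$ that $a$ selects. By two uses of (2), it suffices to show

$$\mathsf{Step}\big(i,e,\ \lambda e',o.\ \mathsf{Ok}_\emptyset(X_{\Theta'})\big)\vdash\mathsf{Ok}_\emptyset(\{(w,a)\}).$$

Given $S(w,g)*W_\emptyset$, the premise supplies a function $\mathcal E$ with mean at most $\varepsilon$. For each $o$ and $a'$ as in (G2), it also yields the corresponding instance of $\mathit{Good}$ under $\triangleright^{m+1}$. Commute these quantifiers inward and apply (G2).

Finally, allocate $W_\top$, the initial state interpretation, and the precondition of (J). The entailments above give the conclusion under $\triangleright^{m+1}$. Soundness of the Iris base logic removes the laters. ∎

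*Proof of Theorem 3.1.* The case $\varepsilon\ge1$ is trivial. Fix a scheduler $\sigma$. Let $\mathbb E_{w,a,\tau}$ be the expectation for the run that has history $w$, takes action $a$, and then follows $\sigma$, with labelled draws first using up $\tau$. Define

$$\mathit{Good}(w,a,g)\iff\mathbb E_{w,a,\tau}[L]\le\varepsilon .$$

Condition (G2) follows from Fubini's theorem. Outcomes with $\mathcal E(o)=1$ need no hypothesis, since $L\le1$.

For (G1), *air* follows by letting $\varepsilon'\downarrow\varepsilon$, and *settle* is immediate. *Deadline* follows by monotone convergence, because $\min(L,L_n)$ increases to $L$.

For *presample*, it suffices to show that appending a uniform $n$ to $\tau(\iota)$ preserves the law of the trace. We prove this for the next $k$ events by induction on $k$, for all $w$, $a$ and $\tau$. Suppose first that $a$ draws from $\iota$ with the matching bound and that $\tau(\iota)$ is empty. Then both runs obtain a uniform result and continue with equal tapes. In every other case, the first event has the same law in both runs and the tapes still differ by the appended $n$. The induction hypothesis then applies, because $\sigma$ sees only the history.

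Thus $\mathit{Good}$ is closed. Apply Lemma 6.2 and average over the first action to get $\mathbb E^\sigma[L]\le\varepsilon$. ∎

### 6.3 The Limits of Completeness

Adequacy holds for more losses than completeness. This gap cannot be removed.

**Proposition 6.3.** *For $e=(\mathsf{unif};\mathsf{input})$ there is a strict, universally measurable set $A$ with $\mathrm{val}(A)=0$ for which (J) fails at $\varepsilon=0$. Under Gödel's axiom of constructibility, $A$ can be taken coanalytic.*

*Proof.* A set is *universally null* if it is null for every atomless Borel probability measure. We need a set $\Delta\subseteq[0,1]^2$ with three properties:

- its first projection $X$ has positive outer Lebesgue measure;
- its second projection $Y$ is universally null;
- each section $\{x:(x,y)\in\Delta\}$ is countable.

Grzegorek [13] proved in ZFC that there are such sets $X$ and $Y$ of equal cardinality. We can then take the graph of a bijection.

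Under constructibility, there is a coanalytic set $Y\subseteq[0,1]$ with no perfect subset such that every real is computable from a member of $Y$ [14]. Being universally measurable with no perfect subset, $Y$ is universally null. We can then take the coanalytic set $\Delta=\{(x,y):y\in Y,\ x\text{ is computable from }y\}$.

For any Borel probability measure on the square, $\Delta$ is null outside the rows given by the atoms of the second marginal. Within those rows it is countable. So $\Delta$ is universally measurable, and it is null whenever the first marginal is atomless. Let $A$ contain the traces that crash or whose sample and input form a pair in $\Delta$. Then $\mathrm{val}(A)=0$.

For each $x\in[0,1]$, choose an execution $\pi_x$ with sample $x$, such that $\pi_x\in A$ whenever $x\in X$. Define $\mathit{Good}([],a,g)$ by the upper integral bound $\int^*L(\pi_x)\,dx\le\varepsilon$. For nonempty $w$, let $\mathit{Good}(w,a,g)$ say that $L(\pi_x)\le\varepsilon$ for every $\pi_x$ that continues $w$ with action $a$.

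This predicate is closed. Upper integrals satisfy monotone convergence, which handles *deadline*. *Air* and *settle* are as before, and with an empty initial heap there are no labels to presample. At the first step, the premise of (G2) gives $L(\pi_x)\le\mathcal E(x)$ for all $x$, which we integrate. At later steps, each action has a single outcome.

By Lemma 6.2, judgment (J) forces $\varepsilon$ to be at least the outer measure of $X$, which is positive. ∎

## 7 Related Work

**Error credits.** The credit laws and the expectation-preserving sampling rule are due to Aguirre et al. [1]. We take the probabilistic update modality and (air) from Coneris [2], which bounds safety errors of concurrent programs. Continuous-Eris [3] uses time receipts to bound the length of the execution considered in a partial correctness proof. That bound resembles a single deadline fixed at the start. Continuous Total Eris [4] supports continuous sampling in a total correctness logic. Our tapes and their erasure argument follow Clutch [15]. The assertions $\mathsf{time}$ and $\mathsf{later}$ adapt time receipts [16] and later credits [17]. The additions of this paper are $\mathsf{loss}$, (deadline) and (settle).

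**Completeness and certificates.** Hostert et al. [5] developed completeness proofs for Iris-based logics. Our invariant in §5.2 follows their approach, extended with losses and ordinal-indexed credits. Majumdar and Sathiyanarayana [18] give complete rules for probabilistic termination. Abate et al. [6] treat $\omega$-regular properties of Markov chains. On countable state spaces, their certificates are complete for almost-sure properties, and complete up to an arbitrarily small error for quantitative ones. Bahari Kordabad et al. [7] treat long-run average costs. Theorem 3.2 gives exact bounds for every strict Borel loss, with continuous and adversarial choice. Unlike work aimed at certificate synthesis, it does not address automation.

**Gambling theory.** The semantic ideas in §5.1 are classical. Maitra, Purves and Sudderth [11] use capacitability to study optimal rewards for general measurable payoffs. Maitra and Sudderth [12] obtain optimal rewards by transfinite iteration. Our contribution is to realize these ideas as thread-local rules of a higher-order separation logic. The exponential credit function in §4.1 comes from the standard betting proof of the strong law.

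**Prophecy and fairness.** Jung et al. [19] brought prophecy variables to Iris, and [15] observes that they conflict with presampling. Proposition 4.2 identifies the predictions that remain sound with error credits. Reducing temporal properties to termination with nondeterministically chosen counters or automaton states goes back to Apt and Olderog [20] and Vardi [21]. In the probabilistic setting, these choices must be bounds, so that they need not anticipate random outcomes.

## 8 Conclusions and Future Work

With deadlines and settling, error credits bound any measurable loss of an infinite execution. For strict upper semianalytic losses they give the exact worst-case value.

The completeness proof tracks every event, whereas the example of §4.1 tracks only a few. It would be useful to know when tracking just the events mentioned by the loss suffices. A second task is mechanization. Adequacy needs only ordinary measure theory, while completeness also needs the descriptive set theory of §2.1.
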